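# 0/1-polytopes that are 2-neighborly and have many vertices

Claude

*Autonomous unpublished manuscript*

## Abstract

A 0/1-polytope is the convex hull of a set of vertices of the cube $[0,1]^d$. It is 2-neighborly if any two of its vertices are joined by an edge, that is, if its graph is complete.

Aichholzer (2000) asked for the largest number $N_2(d)$ of vertices of such a polytope in dimension $d$. The answer is known for $d\le 7$. For large $d$, random 0/1-polytopes give about $1.125^d$ vertices, and separating codes give about $1.155^d$. A theorem of Cohen, Litsyn and Zémor (2001) on Sidon sets implies that $N_2(d)\le 1.491^d$ for large $d$.

We prove that $N_2(d)\ge 1.314^d$ for all sufficiently large $d$. The polytopes are found inside a product of segments and copies of a 2-neighborly polytope with ten vertices. We also determine, up to a constant factor, the largest 2-neighborly set of vertices in the product of $3n$ copies of a 2-neighborly polytope, for fixed $n$. The exact growth rate of $N_2(d)$ remains open.

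## Contents

1. The graph of a 0/1-polytope
2. Products of polytopes
3. Obstructions

## 1 The graph of a 0/1-polytope

All polytopes in this paper are convex. We write $V(P)$ for the vertex set of a polytope $P$, and $[j]$ for $\{1,\dots,j\}$. Two vertices are *adjacent* if the segment between them is a face. A *0/1-polytope* is the convex hull of a subset of $\{0,1\}^d$.

### 1.1 2-neighborly polytopes

A polytope is *2-neighborly* if any two of its vertices are adjacent. For instance, every simplex is 2-neighborly, whereas the square is not. If $C\subseteq V(P)$, then $C$ is the vertex set of $\operatorname{conv}(C)$. We say that the set $C$ is *2-neighborly* if $\operatorname{conv}(C)$ is.

Let $N_2(d)$ denote the largest size of a 2-neighborly subset of $\{0,1\}^d$. Adding a point outside the affine hull produces a pyramid, which is again 2-neighborly. Hence the maximum is attained by a $d$-dimensional polytope, and $N_2(d)$ increases with $d$. The following question is due to Aichholzer [1].

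**Problem 1.1.** *Determine $N_2(d)$. (In particular, how fast does it grow?)*

Computer enumerations by Aichholzer [1] and Maksimenko [11] show that $N_2(5)=10$, $N_2(6)=13$, $N_2(7)=20$ and $28\le N_2(8)\le 34$. Our concern is with large $d$.

### 1.2 Sidon sets

A set $C\subseteq\{0,1\}^d$ is a *Sidon set* if an equation $x+y=z+w$ over the reals, with $x,y,z,w\in C$, forces $\{x,y\}=\{z,w\}$. Distinct vertices and edges of a polytope have distinct midpoints, whence every 2-neighborly set is a Sidon set. Improving a bound of Lindström [10], Cohen, Litsyn and Zémor [5] proved the following.

**Theorem 1.2.** *Every Sidon subset of $\{0,1\}^d$ has at most $2^{(0.5753+o(1))d}$ members.*

Consequently, $N_2(d)\le 1.491^d$ for all large $d$.

### 1.3 Random sets and separating sets

Bondarenko and Brodskiy [4] showed that a random subset of $\{0,1\}^d$ of size $O(2^{d/6})$ is 2-neighborly with probability tending to one. Gillmann [9] obtained related results. Babecki, Elling and Ferber [2] located the threshold for this property at about $2^{0.1705d}$ points.

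Larger examples come from coding theory. A set $C\subseteq\{0,1\}^d$ is *separating* if, for any two members of $C$, the smallest face of the cube that contains them contains no third member. Such a set is clearly 2-neighborly. Erdős and Füredi [6] found separating sets of size $\Omega((2/\sqrt3)^d)$, and Randriambololona [12] slightly improved the exponent, to $2^{(0.207565-o(1))d}$. Both bounds are below $1.155^d$. We know of no better earlier lower bound on $N_2(d)$ for large $d$.

### 1.4 Main result

**Theorem 1.3** [The Main Theorem]. *For all sufficiently large $d$, there is a $d$-dimensional 2-neighborly 0/1-polytope with at least $1.314^d$ vertices.*

The exponent of the lower bound thus rises from $0.2075$ to more than $0.393$. This falls short of a full solution of Problem 1.1, since the upper exponent remains $0.5753$.

The proof uses two classical tools: concatenation of codes [7] and random selection followed by deletion. Gao and Ge [8] and Blackburn [3] used deletion to construct separable codes. In our terminology, their 2-separable codes are the sets with no obstruction of order two (see Section 3.1).

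That condition alone does not imply 2-neighborliness. We show that every failure of adjacency produces an antichain of sets. Sperner's theorem then shows that, in a suitable product, excluding all the other obstructions costs only a constant factor. The inner code is required to be 2-neighborly rather than separating, which allows ten words of length five.

## 2 Products of polytopes

The product $P_1\times\dots\times P_L$ of polytopes has vertex set $V(P_1)\times\dots\times V(P_L)$. We refer to its vertices as *words*, and write $x(i)$ for the entry of the word $x$ in the factor $P_i$. A product of faces of the factors is a face of the product. A product of 0/1-polytopes is a 0/1-polytope.

### 2.1 A polytope with ten vertices

Consider the following triples of points from $[6]$, which we call *blocks*:
$$123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246 .$$
They are the triangles of the six-vertex triangulation of the projective plane. Two properties can be read from the list:

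(i) every pair of points lies in exactly two blocks;

(ii) no two blocks are disjoint.

Let $T$ be the convex hull of their incidence vectors. Each of these vectors has coordinate sum three. Dropping the last coordinate therefore identifies $T$ with a 0/1-polytope in $\mathbb R^5$.

A 2-neighborly 0/1-polytope with these parameters appears in the enumerations of [1, 11]. We give a direct proof, so that nothing depends on a computation.

**Proposition 2.1.** *The polytope $T$ is 2-neighborly.*

*Proof.* Let $B$ and $B'$ be distinct blocks. We find an affine function that is zero on $B$ and $B'$, and positive on every other block. By (ii), the two blocks share one or two points.

First suppose that they share two points $a$ and $b$. By (i), the function $(1-x_a)+(1-x_b)$ has the required property.

Now suppose that they share only the point $a$. By (i), removing any fixed point from the blocks that contain it leaves a simple 2-regular graph on five points, that is, a 5-cycle. We call this cycle the *link* of the point. Label the link of $a$ as $(b,c,d,e,f)$, so that $B=abc$ and $B'=ade$.

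The pair $cd$ lies in $acd$ and in one other block. That block is not $bcd$, for the link of $c$ would then contain a triangle. Likewise it is not $cde$, because of the link of $d$. Hence $cdf$ is a block. Consider
$$g(x):=(1-x_a)+x_f+(x_c+x_d+x_f-1).$$
All three terms are nonnegative on every block; for the last term this follows from (ii). The first two terms vanish together precisely on $abc$, $acd$ and $ade$. On these blocks the last term equals $0$, $1$ and $0$, respectively. Thus $g$ vanishes precisely on $B$ and $B'$. ∎

### 2.2 Proof of Theorem 1.3

For $j\ge 2$, let
$$a_j:=\binom{j}{\lfloor j/2\rfloor}.$$
We derive the Main Theorem from the following statement about products, which is proved in Section 3.

**Theorem 2.2.** *Let $Q_1,\dots,Q_s$ be 2-neighborly polytopes with $q_1,\dots,q_s$ vertices, respectively, where each $q_i\ge2$. Put*
$$f(a):=\prod_{i=1}^s\bigl(1+(q_i-1)a\bigr).$$
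*Let $K$ be a real number such that $K>2^s$ and $f(a_j)\le K^{j+1}$ for every $j\ge2$. Then there is $\varepsilon>0$ such that, for every $n\ge1$, the polytope $(Q_1\times\dots\times Q_s)^n$ has a 2-neighborly set of at least*
$$\varepsilon\,(q_1\cdots q_s/K)^n$$
*vertices.*

*Proof of Theorem 1.3.* We take $s:=13$. Seven of the factors are copies of $T$, and the other six are copies of the segment $[0,1]$. All of them are 2-neighborly, by Proposition 2.1. Their product is a 0/1-polytope in $\mathbb R^{41}$ with $10^7\cdot 2^6$ vertices, and
$$f(a)=(1+9a)^7(1+a)^6 .$$
Let $K:=8670$. Note that $K>8192=2^{13}$. We check the remaining hypothesis of Theorem 2.2 in two cases.

**Case 1:** $j=2$.

Here $a_2=2$, and
$$f(2)=19^7\cdot3^6=651\,632\,497\,731<651\,714\,363\,000=K^3 .$$

**Case 2:** $j\ge3$.

Since $a_3=3$ and $a_j\le a_{j+1}\le 2a_j$, we have $3\le a_j\le 3\cdot2^{j-3}$. Hence $1+9a_j\le 28a_j/3$ and $1+a_j\le 4a_j/3$. It follows that
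$$f(a_j)\le 28^7\,4^6\,(a_j/3)^{13}\le 2^{47}\,2^{13(j-3)}=2^{13j+8}<K^{j+1}.$$

Theorem 2.2 now applies. As $10^7\cdot2^6/8670>73817$, we obtain $N_2(41n)\ge\varepsilon\cdot73817^{\,n}$ for all $n\ge1$. Since $N_2$ is increasing,
$$N_2(d)\ge\varepsilon\cdot73817^{\lfloor d/41\rfloor}\qquad\text{for all } d\ge41 .$$
Finally, $1.314^{41}<73000$, so the right-hand side exceeds $1.314^d$ once $d$ is large enough. This proves the Main Theorem (1.3). ∎

## 3 Obstructions

Throughout this section we use the following conventions.

**Notation 3.1.** We let $P:=P_1\times\dots\times P_L$, where $P_i$ is a 2-neighborly polytope with $p_i$ vertices. We let $V:=V(P)$, and
$$F(a):=\prod_{i=1}^L\bigl(1+(p_i-1)a\bigr).$$
For distinct words $x$ and $y$, the *box* of $x$ and $y$ is
$$B(x,y):=\bigl\{z\in V:\ z(i)\in\{x(i),y(i)\}\text{ for every }i\in[L]\bigr\}.$$

Each factor is 2-neighborly, so the convex hull of $\{x(i),y(i)\}$ is a vertex or an edge of $P_i$. Consequently, every box is the vertex set of a face of $P$. This is the only place where the hypothesis on the factors is needed.

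### 3.1 Crowds and antichains

A *crowd of order $j$* is a sequence $(x,y,z_1,\dots,z_j)$ of $j+2$ distinct words such that $z_1,\dots,z_j\in B(x,y)$. For each index $i$ with $x(i)\ne y(i)$, the crowd has a *column*
$$A_i:=\{t\in[j]:\ z_t(i)=y(i)\}.$$
Different indices may give the same column.

A family of sets is an *antichain* if no member is a proper subset of another. A crowd is an *obstruction* if its columns form an antichain.

There is no obstruction of order one. Indeed, its columns would all be empty or all be $\{1\}$, and $z_1$ would then equal $x$ or $y$.

**Lemma 3.2.** *Let $C\subseteq V$, and let $x$ and $y$ be distinct members of $C$ that are not adjacent in $\operatorname{conv}(C)$. Then there is an obstruction $(x,y,z_1,\dots,z_j)$, with $j\ge2$, all of whose words lie in $C$.*

*Proof.* Let $G$ be the smallest face of $\operatorname{conv}(C)$ that contains the midpoint of $x$ and $y$. Then $x,y\in G$. Since $x$ and $y$ are not adjacent, $G$ has further vertices; call them $z_1,\dots,z_j$. The midpoint lies in the face of $P$ whose vertex set is $B(x,y)$, so $G$ is contained in that face. Hence $(x,y,z_1,\dots,z_j)$ is a crowd.

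The midpoint lies in the relative interior of $G$. It is therefore a convex combination of all the vertices of $G$ with positive coefficients. Moving the terms in $x$ and $y$ to one side and rescaling, we obtain
$$\sum_{t=1}^j\mu_tz_t=(1-\theta)x+\theta y,$$
where every $\mu_t>0$, $\sum_t\mu_t=1$, and $\theta$ is a real number.

Consider an index $i$ with $x(i)\ne y(i)$. In the factor $P_i$, the equation reads
$$x(i)+\Bigl(\sum_{t\in A_i}\mu_t\Bigr)\bigl(y(i)-x(i)\bigr)=x(i)+\theta\bigl(y(i)-x(i)\bigr).$$
Thus $\sum_{t\in A_i}\mu_t=\theta$ for every column $A_i$. As the weights $\mu_t$ are positive, no column is a proper subset of another. So the crowd is an obstruction, and its order is at least two. ∎

An initial segment of a crowd, of length at least three, is again a crowd. The lemma therefore has the following consequence.

**Corollary 3.3.** *Let $J\ge2$. Suppose that $C\subseteq V$ contains no crowd of order $J$, and no obstruction of order $j$ with $2\le j<J$. Then $C$ is 2-neighborly.* ∎

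### 3.2 Counting obstructions

We use Sperner's theorem [13]: an antichain of subsets of $[j]$ has at most $\binom{j}{\lfloor j/2\rfloor}=a_j$ members.

**Lemma 3.4.** *For each $j\ge2$, the following hold.*

*(i) There are at most $|V|\,F(2^j)$ crowds of order $j$.*

*(ii) There are at most $2^{2^j}\,|V|\,F(a_j)$ obstructions of order $j$.*

*Proof.* Fix a family $\mathcal A$ of subsets of $[j]$. We count the crowds whose columns all belong to $\mathcal A$, one index $i$ at a time.

If $x(i)=y(i)$, then all $j+2$ words agree at $i$, which leaves $p_i$ possibilities. Otherwise there are $p_i(p_i-1)$ choices for the pair $(x(i),y(i))$, and $|\mathcal A|$ choices for the column $A_i$. These choices determine $z_1(i),\dots,z_j(i)$. The number of such crowds is thus at most
$$\prod_{i=1}^L\bigl(p_i+p_i(p_i-1)|\mathcal A|\bigr)=|V|\,F(|\mathcal A|).$$

Taking $\mathcal A$ to be the family of all subsets of $[j]$ gives (i). For (ii), we sum over all antichains $\mathcal A$. There are at most $2^{2^j}$ of them, and each satisfies $|\mathcal A|\le a_j$. ∎

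### 3.3 Proof of Theorem 2.2

*Proof of Theorem 2.2.* We first choose two constants that do not depend on $n$. For every $J\ge2$ we have $f(2^J)\le q_1\cdots q_s\,2^{sJ}$. Since $K>2^s$, we may fix $J\ge2$ such that
$$f(2^J)\le K^{J+1}.$$
Next we fix $\delta\in(0,1)$ so small that
$$\sum_{j=2}^{J}2^{2^j}\delta^{\,j+1}\le\frac12 .$$

Now let $P:=(Q_1\times\dots\times Q_s)^n$, and adopt Notation 3.1 with $L=sn$. Then $F(a)=f(a)^n$ and $|V|=(q_1\cdots q_s)^n$.

Call a crowd *bad* if it has order $J$, or if it is an obstruction of order $j$ with $2\le j<J$. By Lemma 3.4, the hypothesis on $K$ and the choice of $J$, the number of bad crowds of order $j$ is at most
$$2^{2^j}\,|V|\,K^{(j+1)n}\qquad(2\le j\le J).$$

Let $\rho:=\delta K^{-n}$. Form a random set $S\subseteq V$ by including each word independently with probability $\rho$. The words of a crowd are distinct, so a crowd of order $j$ lies in $S$ with probability $\rho^{j+2}$. Let $b(S)$ be the number of bad crowds that lie in $S$. Then
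$$\mathbb E\,b(S)\le\sum_{j=2}^J2^{2^j}\,|V|\,K^{(j+1)n}\rho^{\,j+2}=\rho|V|\sum_{j=2}^J2^{2^j}\delta^{\,j+1}\le\frac{\rho|V|}2 .$$
Since $\mathbb E|S|=\rho|V|$, some outcome satisfies $|S|-b(S)\ge\rho|V|/2$.

Delete from this set one word of each bad crowd that it contains, and let $C$ be what remains. By Corollary 3.3, the set $C$ is 2-neighborly. Moreover,
$$|C|\ge\frac{\rho|V|}2=\frac\delta2\Bigl(\frac{q_1\cdots q_s}{K}\Bigr)^n .$$
Theorem 2.2 follows, with $\varepsilon:=\delta/2$. ∎

### 3.4 Factors with many vertices

We end by showing that the same argument gives the correct order of magnitude when the number of factors is fixed and the factors are large. The upper bound is the usual count for bipartite graphs without 4-cycles, which is also used for separable codes; see [3].

**Proposition 3.5.** *Let $Q$ be a polytope with $q\ge2$ vertices, and let $M$ be the largest size of a 2-neighborly set of vertices of $Q^{3n}$. Then*
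$$M<\tfrac32\,q^{2n}.$$
*If $Q$ is 2-neighborly, then also*
$$M\ge\tfrac{7}{16}\,4^{-n}q^{2n}.$$

*Proof.* Let $C$ be a 2-neighborly set of vertices of $Q^{3n}$. Splitting each word after its $n$-th entry, we regard $C$ as the edge set of a bipartite graph with color classes $X:=V(Q)^n$ and $Y:=V(Q)^{2n}$.

A 4-cycle in this graph would give four words with
$$(u,v)+(u',v')=(u,v')+(u',v),$$
and so two edges of $\operatorname{conv}(C)$ with the same midpoint. Hence any two members of $X$ have at most one common neighbor. Since $k\le1+\binom k2$ for every integer $k\ge0$,
$$|C|=\sum_{v\in Y}\deg(v)\le|Y|+\sum_{v\in Y}\binom{\deg(v)}2\le|Y|+\binom{|X|}2<\tfrac32\,q^{2n}.$$

Now suppose that $Q$ is 2-neighborly, and adopt Notation 3.1 with $P=Q^{3n}$. By Lemma 3.4(i), there are at most $|V|(4q)^{3n}$ crowds of order two. Select each word independently with probability $\rho:=\frac12(4q)^{-n}$. The expected number of selected crowds of order two is at most
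$$\rho^4\,|V|\,(4q)^{3n}=\rho|V|/8 .$$
After deleting one word from each of them, some outcome leaves at least
$$\tfrac78\,\rho|V|=\tfrac7{16}\,4^{-n}q^{2n}$$
words. The remaining set is 2-neighborly, by Corollary 3.3 with $J=2$. ∎

The upper bound also applies when $Q$ is the 41-dimensional product used in Section 2.2. It shows that, for large $d$, 2-neighborly sets in the powers of that polytope have fewer than $1.4^d$ members. Any construction that approaches the bound of Theorem 1.2 would therefore have to start from a different product, or from a different idea.
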